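# Sharp thresholds for the homology of unitary frame complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piterman and Welker proved that the reduced frame poset of an $n$-dimensional unitary space over $\mathbb F_{q^2}$ is rationally Cohen–Macaulay if $n\le q$. We prove the converse. For odd $q$ and every $n$, we determine exactly which rational homology groups of the frame complex are non-zero. For even $q$ we do so in every second degree. We also remove the hypothesis $n\le q$ from their Cohen–Macaulay theorems for the subspace, decomposition and $p$-subgroup posets when $q\ge3$, and answer their question on simple connectivity in characteristic two.

## 1. Introduction

Let $V$ be an $n$-dimensional space over a field $K$, with a non-degenerate Hermitian form $\langle\,,\rangle$ relative to a non-trivial involution $z\mapsto\bar z$. An *$i$-frame* is a set of $i$ pairwise orthogonal non-degenerate lines. The frames are the simplices of the *frame complex* $\mathcal F(V)$. For $n\geq2$ it is homotopy equivalent to the $(n-2)$-dimensional poset $\widehat{\mathcal F}(V)$ of frames of size different from $0$ and $n-1$ [PW, Lemma 2.10].

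For $V=V_n=\mathbb F_{q^2}^n$ with the standard form, write $\mathcal F_n$ and $\widehat{\mathcal F}_n$. Let $\mathcal S_n$ be the poset of proper non-zero non-degenerate subspaces of $V_n$. Put
$$a_k=\frac{q^k-(-1)^k}{q+1},\qquad\text{so that}\quad a_1=1,\quad a_2=q-1,\quad a_3=q^2-q+1.$$

### Previous results

To our knowledge, the best results on these complexes are those of Piterman and Welker [PW].

1. Garland's method gives
$$\tilde H_{n-k-1}(\mathcal F_n;\mathbb Q)=0\quad\text{if } n<k+a_k. \tag{1}$$
For $q=2$ and odd $k\ge3$, this holds for $n<k+1+a_{k+1}$ [PW, Lemma 6.3, Theorem 6.10].
2. $\widehat{\mathcal F}_n$ is Cohen–Macaulay over $\mathbb Q$ for $n\le q$ [PW, Theorem 1.4]. It is not when $q\ge3$ and $n\ge q^2-q+1$ [PW, Remark 7.9]. The intermediate range was left open, as was the general non-vanishing of $\tilde H_{n-2}$.
3. $\mathcal S_n$ is Cohen–Macaulay over $\mathbb Q$ for $n\le q$ [PW, Proposition 7.1]. Devillers, Gramlich and Mühlherr [DGM] had proved the homotopy version when $2^{n-2}(q+1)<q^2$.
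4. $\mathcal F(V)$ is simply connected for $n\ge5$, unless $(n,K)=(6,\mathbb F_4)$. The case $n=4$, $|K|\ge16$ is posed as a question in [PW, §4].

Díaz Ramos [D] and OpenAI [O] later constructed cycles in $p$-subgroup posets in their work on Quillen's conjecture. Those posets are different spaces from $\mathcal F_n$, and we do not use these results.

### New results

**Theorem A.** *Let $n\ge2$ and $k\ge1$.*

*(a) If $q$ is odd or $k$ is even, then*
$$\tilde H_{n-k-1}(\mathcal F_n;\mathbb Q)\ne0\iff n\ge k+a_k .$$

*(b) If $q\ge3$, then $\tilde H_{n-2}(\mathcal F_n;\mathbb Q)\neq0$.*

*(c) If $q\ge4$ is even and $k\ge3$ is odd, then $\tilde H_{n-k-1}(\mathcal F_n;\mathbb Q)\ne0$ for all $n\ge k+a_{k+1}-q+2$.*

Taking $k=2$ completes [PW, Theorem 1.4].

**Corollary.** *For every $q$, the poset $\widehat{\mathcal F}_n$ is Cohen–Macaulay over $\mathbb Q$ if and only if $n\le q$. For $n>q$ it is not Cohen–Macaulay over any field.*

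Let $\kappa=\log_q n+O(1)$ be the largest $k$ with $k+a_k\le n$. Theorem A and item 1 give the following.

- For odd $q$, the reduced rational homology of $\mathcal F_n$ is non-zero exactly in degrees $n-\kappa-1,\dots,n-2$.
- For even $q$ and even $\kappa$, the lowest non-zero degree is $n-\kappa-1$.
- For even $q$ and odd $\kappa\ge3$, it is $n-\kappa$ if $q=2$, and $n-\kappa-1$ or $n-\kappa$ otherwise.

In [PW], results on $\mathcal S_n$ are deduced from the frame complex. By the Corollary, that route to the Cohen–Macaulay property stops at $n=q$. The conclusion nevertheless holds in every dimension.

**Theorem B.** *If $q\ge3$, then $\mathcal S_n$ is Cohen–Macaulay over $\mathbb Q$ for every $n$.*

By [PW, Corollary 7.4], for $n\ge3$ the same follows for the poset of proper orthogonal decompositions of $V_n$. It also follows, for each prime $p\mid q+1$, for the poset of elementary abelian $p$-subgroups of $\mathrm{GU}_n(q)$ properly containing the central subgroup of order $p$. The condition $q\ge3$ is necessary, since $\mathcal S_3$ is disconnected for $q=2$.

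**Theorem C.** *Let $V$ be a unitary space over any field $K$.*

*(a) If $\dim V=4$ and $\operatorname{char}K=2$, then $H_1(\mathcal F(V);K)\neq0$. In particular $\mathcal F(V)$ is not simply connected.*

*(b) If $\dim V=5$, then $H_2(\mathcal F(V);K)\ne0$. Hence $\widehat{\mathcal F}(V)$ is never homotopy Cohen–Macaulay when $\dim V\ge5$.*

We do not determine the exact threshold in Theorem A when $q$ is even and $k\ge3$ is odd. The question in item 4 also remains open when $\operatorname{char}K\ne2$.

## 2. Frames and Koszul complexes

In §§2–5, $K=\mathbb F_{q^2}$, $G_n=\mathrm{GU}(V_n)$ and $\mu=G_1=\{z:z\bar z=1\}$. A group written as a subscript denotes coinvariants.

A *system of sign* $\varepsilon=\pm1$ is a finite-dimensional complex space $E$ with representations $\rho_n$ of $G_n$ on $E^{\otimes n}$ such that:

- $\rho_{a+b}(h\oplus h')=\rho_a(h)\otimes\rho_b(h')$;
- the transposition matrix in $G_2$ acts as $\varepsilon$ times the flip of $E\otimes E$.

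Tensor products of systems are systems, and signs multiply. A character $\chi$ of $\mu$ gives the one-dimensional system $\chi\circ\det$, of sign $\chi(-1)$, which we also call $\chi$. For $M=K^m$, the space $\mathbb C[M]$ is a system of sign $+1$: its $n$-th tensor power has as basis the $n\times m$ matrices, on which $G_n$ acts by left multiplication.

Given a system, put $A_n=(E^{\otimes n})_{G_n}$. Then $A=\bigoplus_nA_n$ is a quotient of the tensor algebra of $E$, and $yy'=\varepsilon y'y$ for $y,y'\in A_1$. Let $P_i=\Lambda^iA_1$ if $\varepsilon=1$, and $P_i=\mathrm{Sym}^iA_1$ if $\varepsilon=-1$. The Koszul complex with terms $P_i\otimes A_{n-i}$ has differential
$$\partial(y_1\cdots y_i\otimes f)=\sum_j(-\varepsilon)^{j-1}y_1\cdots\widehat{y_j}\cdots y_i\otimes y_jf .$$
The next lemma is analogous to the relation between matching complexes and syzygies in [RR].

**Lemma 1.** *The homology of this complex at $P_i\otimes A_{n-i}$ is $(\tilde H_{i-1}(\mathcal F_n;\mathbb C)\otimes E^{\otimes n})_{G_n}$.*

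*Proof.* Let $C_i$ be the complex oriented chain group on $i$-frames, with $C_0=\mathbb C$. The group $G_n$ is transitive on $i$-frames. The standard one has stabilizer $(\mu\wr\Sigma_i)\times G_{n-i}$, which acts on its orientation by the sign character of the symmetric group $\Sigma_i$. Hence $(C_i\otimes E^{\otimes n})_{G_n}=P_i\otimes A_{n-i}$.

The $j$-th face of the standard frame is carried to the standard $(i-1)$-frame by $i-j$ adjacent transpositions. It therefore contributes with sign $(-1)^{j-1}\varepsilon^{i-j}$, and the simplicial boundary becomes $\varepsilon^{i-1}\partial$. Finally, taking coinvariants is exact over $\mathbb C$. ∎

We detect homology by a version of an argument of Ein, Erman and Lazarsfeld [EEL].

**Lemma 2.** *Let $\varepsilon=1$. Suppose that $g\in A_k$ and subspaces $Z,N\subseteq A_1$ satisfy*
$$Zg=0,\qquad Z+N=A_1,\qquad g\notin NA_{k-1}.$$
*Then $\tilde H_{i-1}(\mathcal F_{i+k};\mathbb Q)\ne0$ whenever $\operatorname{codim}N\le i\le\dim Z$.*

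*Proof.* Put $d=\operatorname{codim}N$. Choose a basis $y_1,y_2,\dots$ of $A_1$ with $y_1,\dots,y_i\in Z$ and $y_j\in N$ for $j>d$. Then $y_1\wedge\dots\wedge y_i\otimes g$ is a cycle. In any boundary, the coefficient of $y_1\wedge\dots\wedge y_i$ lies in $\sum_{j>i}y_jA_{k-1}\subseteq NA_{k-1}$. So this cycle is not a boundary, and Lemma 1 applies. ∎

## 3. The Weil system

Let $\mathcal H_n=\{(v,z)\in V_n\times K:z+\bar z=\langle v,v\rangle\}$ be the Heisenberg group, with product $(v,z)(w,z')=(v+w,z+z'+\langle v,w\rangle)$. Fix a non-trivial character of its centre. There is a unique irreducible representation with this central character. It has dimension $q^n$, and its character vanishes off the centre.

Gérardin [G] proved, for all $q$, that this representation extends to $\mathcal H_n\rtimes G_n$ so that the action $\omega_n$ of $G_n$ satisfies
$$\operatorname{tr}\omega_n(h)=(-1)^n(-q)^{\dim\ker(h-1)}. \tag{2}$$
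See [IT, Lemma 2.2] for this formulation.

Since $\mathcal H_n$ is a central product of copies of $\mathcal H_1$, the representation space is $\Omega^{\otimes n}$ with $\dim\Omega=q$. By Schur's lemma, $\omega_{a+b}(h\oplus h')$ and $\omega_a(h)\otimes\omega_b(h')$ are proportional. They have the same non-zero trace, so they are equal. Similarly the transposition acts as a multiple of the flip, and their traces are $-q$ and $q$. Thus $\Omega$ is a system of sign $-1$.

By (2), the coinvariants $(\Omega\otimes\chi)_\mu$ have dimension $\big(q-\sum_{z\ne1}\chi(z)\big)/(q+1)$. This is $0$ for $\chi=1$ and $1$ otherwise.

**Lemma 3.** *Let $\chi\ne1$, and let $E'=\chi$ or $E'=\Omega\otimes\chi$. If $B\subset G_2$ is the stabilizer of an isotropic line, then $(E'^{\otimes2})_B=0$.*

*Proof.* For each $\lambda\in K^\times$, exactly $q$ elements of $B$ act on the line by $\lambda$. Their eigenvalues are $\lambda$ and $\bar\lambda^{-1}$. The sum of $\operatorname{tr}\omega_2$ over these elements is $q$: each term is $1$ if $\lambda\ne1$, and the sum is $q^2-(q-1)q$ if $\lambda=1$. For either choice of $E'$, the character sum over $B$ is therefore $q\sum_\lambda\chi(\lambda/\bar\lambda)$. This vanishes because $\lambda\mapsto\lambda/\bar\lambda$ maps onto $\mu$. ∎

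**Lemma 4.** *Let $q\ge3$ and $E'=\Omega\otimes\chi$, and let $b\in E'$ be fixed by $\mu$. Let $R\subset V_{2s}$ be totally isotropic of dimension $s\geq1$, and let $Q$ be its pointwise stabilizer in $G_{2s+1}=\mathrm{GU}(V_{2s}\perp V_1)$. There is a non-zero $\xi\in E'^{\otimes2s}$ such that $Q$ fixes $\xi\otimes b$.*

*Proof.* The subgroup $\{(r,0):r\in R\}$ of $\mathcal H_{2s}$ has order $q^{2s}$ and meets the centre trivially. Its fixed space in $\Omega^{\otimes2s}$ is therefore a line $\mathbb C\xi$. Its fixed space in $\Omega^{\otimes(2s+1)}$ is $\xi\otimes\Omega$.

The stabilizer $P$ of $R$ in $G_{2s+1}$ preserves this space. An element $h\in P$ acts on $R^\perp/R=V_1$ by a scalar $\zeta(h)\in\mu$. By Schur's lemma for $\mathcal H_1$, the operator $\omega_{2s+1}(h)$ acts on $\xi\otimes\Omega$ as $\theta(h)\,\omega_1(\zeta(h))$, where $\theta$ is a linear character of $P$. This character is trivial on $1\oplus\mu$.

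We have $Q=Q_0\rtimes(1\oplus\mu)$, where $Q_0$ consists of the elements acting trivially on $R$, $R^\perp/R$ and $V_{2s+1}/R^\perp$. Choose $\lambda\in K^\times$ with $\lambda\bar\lambda\ne1$. Let $\delta\in P$ act by $\lambda$ on $R$, by $\bar\lambda^{-1}$ on a totally isotropic complement in $V_{2s}$, and by $1$ on $V_1$. These three eigenvalues are distinct, so $\delta$ commutes with no non-trivial element of $Q_0$. Hence $h\mapsto h^{-1}\delta h\delta^{-1}$ is a bijection of $Q_0$, and $\theta$ is trivial on $Q_0$.

Thus $\theta$ is trivial on $Q$. Since $\det=\zeta$ on $Q$, the lemma follows. ∎

## 4. Proof of Theorem A

The vanishing in (a) is (1), so only non-vanishing needs proof.

We use systems $E=\mathbb C[M]\otimes E'$. For a matrix $X$ with $n$ rows in $M$, and $\xi\in E'^{\otimes n}$, write $[X;\xi]$ for the corresponding class in $A_n$. The columns of $X$ are vectors of $V_n$. Multiplication in $A$ stacks the matrices and tensors the vectors. Moreover
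$$A_n=\bigoplus_{X}(E'^{\otimes n})_{\operatorname{Stab}(X)}, \tag{3}$$
where $X$ runs over representatives of the $G_n$-orbits. In particular, $[X;\xi]\neq0$ if $\xi\ne0$ is fixed by $\operatorname{Stab}(X)$.

### 4.1. The case $k=1$

Let $q\ge3$ and take $E=\mathbb C[K]\otimes\Omega$, of sign $-1$. Since $\Omega_\mu=0$, formula (3) gives $\dim A_1=q(q-1)\ge6$.

The stabilizer of a zero or non-isotropic vector of $V_2$ contains a conjugate of $\mu\oplus1$, so such vectors contribute nothing to $A_2$. The non-zero isotropic vectors form one orbit. It contributes dimension $1$, by the case $\lambda=1$ in the proof of Lemma 3. Thus $\dim A_2=1$.

There are therefore linearly independent $x,x'\in A_1$ with $xx'=0$, and $x^{n-1}\otimes x'$ is a cycle. Extend $x,x'$ to a basis $(y_j)$. The boundary of $F\in\mathrm{Sym}^nA_1$ is $\sum_j\partial F/\partial y_j\otimes y_j$. For $n\ge2$, no $F$ has both $\partial F/\partial x'=x^{n-1}$ and $\partial F/\partial x=0$. By Lemma 1, this proves (b), and (a) for $k=1$.

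### 4.2. An element with a large annihilator

Let $s,t\ge1$ and $M=U\oplus U_0$, where $U=K^s$ and $U_0=K^t$. Let $E'$ be one of the systems in Lemma 3, chosen to have sign $+1$, and put $e=\dim E'$.

The row space of a matrix is invariant under $G_n$. Hence $A=\bigoplus_{T\le M}A(T)$, with $A(T)A(T')\subseteq A(T+T')$. We have $A_1(0)=E'_\mu$, and $\dim A_1(\ell)=(q-1)e$ for each line $\ell\le M$. Define
$$Z=\bigoplus_{\ell\not\subseteq U_0}A_1(\ell),\qquad N=\bigoplus_{\ell\not\subseteq U}A_1(\ell).$$
Then
$$A_1=A_1(0)\oplus(Z+N),\qquad \operatorname{codim}N=\dim A_1(0)+e\,a_{2s},\qquad\dim Z=e\,q^{2t}a_{2s}. \tag{4}$$
Increasing $t$ makes $\dim Z$ arbitrarily large and does not change $\operatorname{codim}N$. Every element of $NA$ has zero component in $A(U)$.

Fix a totally isotropic subspace $R\subset V_{2s}$ with basis $r_1,\dots,r_s$. Let $L$ be the matrix with these columns. For $\xi\in E'^{\otimes2s}$ put
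$$g=\sum_{Y\in R^t}[(L\,|\,Y);\xi]\in A_{2s}.$$
The component of $g$ in $A(U)$ is $f=[(L\,|\,0);\xi]$.

**Lemma 5.** $Zg=0$.

*Proof.* The space $Z$ is spanned by the classes $y=[(u\,|\,u');\eta]$ with $u\neq0$. Say $u_1\ne0$. Write $V_{2s+1}=Kx\perp V_{2s}$, where $x$ is the first basis vector. Then
$$yg=\sum_X[X;\eta\otimes\xi].$$
Here the first $s$ columns of $X$ are $v_j=u_jx+r_j$, and the other columns range independently over the cosets $u'_lx+R$.

The vector $v_1$ is non-isotropic, and $R$ is a maximal totally isotropic subspace of $v_1^\perp$. The vectors $r_1$ and $v_j-(u_j/u_1)v_1$, for $2\le j\le s$, form a basis of $R$. Extend it to a hyperbolic basis of $v_1^\perp$, and let $H$ be the resulting hyperbolic plane containing $r_1$. All the $v_j$ lie in $H^\perp$.

Let $B$ be the group of isometries that preserve $Kr_1$ and fix $H^\perp$ pointwise. It fixes each $v_j$. It also preserves $R$, and hence each coset $cx+R=(c/u_1)v_1+R$. So $B$ permutes the matrices $X$ in the sum. Consequently
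$$yg=\sum_X[X;h(\eta\otimes\xi)]\quad\text{for every }h\in B.$$
The group $B$ is conjugate to the group of Lemma 3, placed in the first two coordinates. Averaging over $B$ therefore gives $yg=0$. ∎

### 4.3. The case $k=2s$

Take $E'=\chi$, where $\chi$ is the square of a faithful character of $\mu$. Then $\chi\ne1$ and $\chi(-1)=1$. Take $\xi=1$.

An isometry fixing $R=R^\perp$ pointwise is unipotent, so has determinant $1$. Hence $f\ne0$ and $g\notin NA$. Also $A_1(0)=0$, so (4) gives $Z+N=A_1$ and $\operatorname{codim}N=a_k$. Lemmas 2 and 5, with $t$ large, show that $\tilde H_{i-1}(\mathcal F_{i+k};\mathbb Q)\neq0$ for every $i\ge a_k$.

### 4.4. The case $k=2s+1\geq3$, $q$ odd

Take $E'=\Omega\otimes\chi$ with $\chi$ faithful. As $q$ is odd, $\chi(-1)=-1$, so $E'$ has sign $+1$. The space $A_1(0)$ is spanned by the class of a non-zero $\mu$-fixed vector $b$. Lemma 3 gives $A_2(0)=0$, so $b^2=0$.

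Choose $\xi$ as in Lemma 4. The component of $gb$ in $A(U)$ is $fb$, which is non-zero by (3) and Lemma 4. Thus $gb\notin NA$. The subspace $Z'=Z\oplus\mathbb Cb$ annihilates $gb$, and $Z'+N=A_1$. Finally
$$\operatorname{codim}N=1+qa_{2s}=a_{2s+1}.$$
Lemma 2, with $t$ large, completes the proof of (a).

### 4.5. The case $k=2s+1\geq3$, $q\ge4$ even

Use the system of §4.3, and write $[X]=[X;1]$. Let $\Gamma(X)$ be the Gram matrix of the columns of $X$. It is additive under stacking. By Witt's theorem, the orbit of a matrix with $n$ rows is determined by its *type*: its row space together with $\Gamma(X)$. We claim that
$$[X]\ne0\iff n=2\operatorname{rk}X-\operatorname{rk}\Gamma(X). \tag{5}$$
Indeed, if $C$ is the column space, the equality says that $C^\perp\subseteq C$. In that case every $h\in\operatorname{Stab}(X)$ satisfies $(h-1)^2=0$, so $\det h=1$. Otherwise $C^\perp$ contains a non-isotropic vector, and $\det$ maps $\operatorname{Stab}(X)$ onto $\mu$.

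Let $\ell\subseteq U_0$ be the last coordinate line. The space $A_1(\ell)$ has basis $y_c=[(0,\dots,0,c)]$, where $c$ runs over representatives of $K^\times/\mu$. By (5), $\dim A_2(\ell)=1$. Since $q-1\ge2$, there is a non-zero $b\in A_1(\ell)$ with $b^2=0$. Write $A_1(\ell)=\mathbb Cb\oplus N_0$ and put
$$Z'=Z\oplus\mathbb Cb,\qquad N'=N_0\oplus\bigoplus_{\ell'\not\subseteq U\oplus\ell}A_1(\ell').$$
Then $Z'bg=0$, $Z'+N'=A_1$ and $\operatorname{codim}N'=a_{k+1}-q+2$. By Lemma 2, it remains to show that $bg\notin N'A_{2s}$.

By (5), the elements $y_cf$ are non-zero, and they have distinct types. Let $\pi:A_{2s+1}\to A_1(\ell)f$ be the projection onto the corresponding summands of (3). It kills $A_1(\ell')A_{2s}$ whenever $\ell'\not\subseteq U\oplus\ell$.

Suppose that $X$ has $2s$ rows and $\pi(y_c[X])\ne0$. Then $\Gamma(X)$ vanishes outside its last diagonal entry. Its rank is even by (5), so $\Gamma(X)=0$ and $\operatorname{rk}X=s$. The row space of $X$ is then a complement to $\ell$ in $U\oplus\ell$. Hence $X$ lies in the orbit of $X_r=(L\,|\,0,\dots,0,r)$ for some $r\in R$.

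By Witt's theorem, some isometry of $Kx\perp V_{2s}$ fixes $R$ pointwise and sends $cx$ to $cx+r$. It acts trivially on $R^\perp/R$, so has determinant $1$. Therefore $y_c[X_r]=y_cf$ for all $c$ and $r$. It follows that
$$\pi(N'A_{2s})\subseteq N_0f,\qquad \pi(bg)=|R|\,bf\notin N_0f .$$
This proves (c). ∎

## 5. Proof of Theorem B

The method of this section is known. It is the refinement of Garland's method by angles between subspaces, which goes back to Dymara–Januszkiewicz and Kassabov; see [GO], and [LLO] for the threshold $1/2$ in path complexes. What is new is its application to $\mathcal S_n$. We give a direct proof. Assume $q\ge3$.

For positive integers $a,b,c$, let $X\subset Y$ be a uniformly random pair of non-degenerate subspaces of $V_{a+b+c}$, of dimensions $a$ and $a+b$. Let $\rho(a,b,c)$ be the maximum of $\mathbb E[f(X)g(Y)]$ over real functions of mean $0$ and $L^2$-norm $1$. Taking orthogonal complements shows that $\rho(a,b,c)=\rho(c,b,a)$.

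**Lemma 6.** $\displaystyle\rho(a,b,c)^2\le \beta(a,b,c):=\frac{ac}{(a+b)(b+c)}$.

*Proof.* The orthogonality graph on the non-degenerate lines of $V_3$ is connected and regular of degree $q(q-1)$. Its other eigenvalues are $q,-1,-q$ [PW, Theorems 1.1 and 1.3]. Hence $\rho(1,1,1)=1/(q-1)\le1/2$, as required.

Next, $\rho(a,b,c)<1$ always. The posets $\mathcal S_m$ are connected for $m\ge3$ [PW, Corollary 3.11], so all positive-dimensional links in their order complexes are connected. Any two complete flags are therefore joined by moves that change one subspace at a time. A function of the complete flag that equals both $f(X)$ and $g(Y)$ is unchanged by every move, so is constant.

Now take a random flag $X\subset Y\subset Z$ in $V_{a+b+c+d}$ with dimensions $a$, $a+b$, $a+b+c$. Given $Y$, the subspaces $X$ and $Z$ are independent. This gives
$$\rho(a,b+c,d)\le\rho(a,b,c+d)\,\rho(a+b,c,d). \tag{6}$$

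Put $\rho=\rho(a,b,c+d)$, $\rho_1=\rho(a,b,c)$ and $\rho_2=\rho(b,c,d)$. Choose extremal $f(X)$ and $g(Y)$, so that $\mathbb E[f|Y]=\rho g$ and $\mathbb E[g|X]=\rho f$. Let $h=\mathbb E[g|Z]$ and $\tau=\|h\|^2$. Then $\mathbb E[f|Z]=\rho h$ and $\mathbb E[fh]=\rho\tau$.

Condition on $Z$, and apply the definition of $\rho_1$ and Cauchy–Schwarz to $f-\rho h$ and $g-h$. This gives
$$\rho^2(1-\tau)\le\rho_1^2(1-\rho^2\tau).$$
Condition instead on $X$. The functions $g-\rho f$ and $h-\mathbb E[h|X]$ have inner product $\tau(1-\rho^2)$. Their squared norms are $1-\rho^2$ and at most $\|h-\rho\tau f\|^2=\tau(1-\rho^2\tau)$. Hence
$$\tau(1-\rho^2)\le\rho_2^2(1-\rho^2\tau).$$
The last inequality says that $1-\tau\ge(1-\rho_2^2)(1-\rho^2\tau)$. Since $1-\rho^2\tau>0$, the two together give
$$\rho(a,b,c+d)^2\le\frac{\rho(a,b,c)^2}{1-\rho(b,c,d)^2}. \tag{7}$$

Both (6) and (7) become equalities when $\rho$ is replaced by $\sqrt\beta$. Induct on $a+b+c$. Inequality (7) and symmetry handle every triple with $a\ge2$ or $c\ge2$. Then (6) handles $(1,b,1)$ for $b\geq2$. ∎

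Every open interval of $\mathcal S_n\cup\{0,V_n\}$ is isomorphic to some $\mathcal S_m$. So it suffices to prove that $\tilde H^{p-1}(\mathcal S_n;\mathbb R)=0$ for $1\le p\le n-2$.

Let $U_1\subset\dots\subset U_{n-1}$ be a uniformly random complete flag in $\mathcal S_n$. For $I\subseteq\{1,\dots,n-1\}$, let $\mathbb E_I$ be conditional expectation given $(U_i)_{i\in I}$. A $(p-1)$-cochain is a family $(f_I)_{|I|=p}$, where $f_I$ is a function of $(U_i)_{i\in I}$. With the $L^2$ inner products and the usual signs,
$$(df)_J=\sum_{j\in J}\pm f_{J-j},\qquad(d^*f)_I=\sum_{j\notin I}\pm\,\mathbb E_If_{I\cup j}.$$

Suppose that $df=0=d^*f$, and expand $\|df\|^2+\|d^*f\|^2$. Each pair $f_{J-i},f_{J-j}$ occurs with opposite signs in the two norms. Discarding the diagonal terms of $\|d^*f\|^2$ gives
$$0\ge\sum_{|J|=p+1}\Big(\sum_{j\in J}\|f_{J-j}\|^2-2\sum_{\substack{i,j\in J\\ i<j}}\big|\mathbb E\big[f_{J-i}\,(1-\mathbb E_{J-i-j})f_{J-j}\big]\big|\Big). \tag{8}$$

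Fix $J=\{j_1<\dots<j_{p+1}\}$. Put $j_0=0$, $j_{p+2}=n$ and $n_r=j_r-j_{r-1}$. Define
$$u_r=\|f_{J-j_r}\|\,\big(n_r^{-1}+n_{r+1}^{-1}\big)^{-1/2}\quad(1\le r\le p+1),\qquad u_0=u_{p+2}=0 .$$
If $i$ and $j$ are not consecutive in $J$, their term in (8) vanishes by conditional independence. For $(i,j)=(j_r,j_{r+1})$, Lemma 6 bounds the absolute value by
$$\rho(n_r,n_{r+1},n_{r+2})\,\|f_{J-i}\|\,\|f_{J-j}\|\le u_ru_{r+1}/n_{r+1}.$$
So the summand for $J$ in (8) is at least $\sum_{r=1}^{p+2}(u_r-u_{r-1})^2/n_r$. Hence all $u_r$ vanish for every $J$, and $f=0$. There are no non-zero harmonic cochains, which proves Theorem B. ∎

## 6. Proof of Theorem C

For $K=\mathbb F_4$ or $\mathbb F_9$, the non-vanishing statements follow from Theorem A with $k=2$ and universal coefficients. Assume that $K$ is any other field with a non-trivial involution. Then the group of norms $z\bar z\ne0$ has at least three elements. In particular, every unitary plane has at least two $2$-frames. We name lines by spanning vectors.

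### 6.1. Dimension four

The following cocycle was suggested by the exceptional syzygy of Pfaffians in characteristic two found by Kurano.

Let $\sigma=\xi\wedge\eta$, where $\xi,\eta$ are linear forms on $V$, and fix a volume form $\det$. For an edge $\{x,y\}$, choose a basis $z,w$ of $\{x,y\}^\perp$ and put
$$c(x,y)=\frac{\sigma(x,y)\,\sigma(z,w)}{\det(x,y,z,w)}.$$
This depends only on the edge, so in characteristic two it is a $1$-cochain. For an orthogonal basis $x,y,z,w$, the Plücker relation gives $c(x,y)+c(y,z)+c(x,z)=0$. Thus $c$ is a cocycle.

Fix such a basis, and put $P=\operatorname{span}(x,z)$ and $P'=\operatorname{span}(y,w)$. Choose non-degenerate lines $x'\subset P$ and $y'\subset P'$ different from the four basis lines. Choose $\xi$ with kernel $Kx'+P'$ and $\eta$ with kernel $P+Ky'$. Then $c$ vanishes on every edge containing $x'$ or $y'$, while $c(x,y)\neq0$. So $c$ is non-zero on the cycle $x,y,x',y'$. This proves (a).

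### 6.2. Dimension five

Let $\mathbb L$ be an algebraic closure of $K$, and let $W=\mathbb L^5$ with basis $w_1,\dots,w_5$. Let $\mathcal R$ be the ring of polynomial functions on the decomposable vectors of $\Lambda^2W$. Let $T_i$ be the $i$-th homology of the Koszul complex $\Lambda^\bullet\mathcal R_1\otimes\mathcal R$.

The ring $\mathcal R$ is defined by the five Plücker quadrics and is Gorenstein of codimension three [BE]. Hence $T_1\cong\Lambda^4W^*$ is an irreducible $\mathrm{GL}(W)$-module, and multiplication $T_1\times T_2\to T_3\cong\mathbb L$ is a perfect pairing [AG].

**A chain map.** Let $V$ have dimension $n$. Fix a volume form on $V$ and a linear form $\Phi$ on $\Lambda^{2n}_{\mathbb L}(V\otimes_KW)$. For $\alpha\in\Lambda^2W$ and $v\in V$, let $\alpha_v$ be the image of $\alpha$ under $w\mapsto v\otimes w$. An orthogonal basis $v_1,\dots,v_n$ gives the multilinear form
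$$t(\alpha^1,\dots,\alpha^n)=\frac{\Phi(\alpha^1_{v_1}\wedge\dots\wedge\alpha^n_{v_n})}{\det(v_1,\dots,v_n)^2},$$
which is an element of $\mathcal R_1^{\otimes n}$. It is unchanged by scaling the $v_j$, and permuting the $v_j$ permutes its tensor factors.

Let $\theta(v_1,\dots,v_i)$ be the image of $t$ in $\Lambda^i\mathcal R_1\otimes\mathcal R_{n-i}$. This does not depend on $v_{i+1},\dots,v_n$. Indeed, for decomposable $\alpha$, a change of these vectors multiplies $\alpha_{v_{i+1}}\wedge\dots\wedge\alpha_{v_n}$ by the square of its determinant. So $\theta$ is a chain map, and it induces $\tilde H_{i-1}(\mathcal F(V);\mathbb L)\to T_i$.

If $V=V'\perp V''$ and $\Phi=\Phi'\otimes\Phi''$, then $\theta$ sends a join of cycles to the product of their images. Boundaries in $\Lambda^i\mathcal R_1\otimes\mathcal R_1$ are alternating forms, so they vanish when two arguments coincide. Put $\alpha=w_1\wedge w_2+w_3\wedge w_4$ and $\gamma=w_1\wedge w_5$. The basis of $W$ identifies $\Lambda(V\otimes W)$ with $(\Lambda V_{\mathbb L})^{\otimes5}$.

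**The map to $T_1$ for $n=2$.** Take distinct frames $\{x,y\}$ and $\{x',y'\}$, and non-zero linear forms with $\xi(y)=0=\eta(x')$. Let $\Phi$ be $\xi\otimes\eta^{\otimes3}$ in multidegree $(1,1,1,1,0)$ and zero elsewhere. For the frame $\{x,y\}$,
$$t(\alpha,\alpha)=\frac{\eta(x)\eta(y)\big(\xi(x)\eta(y)+\xi(y)\eta(x)\big)}{\det(x,y)^2}\ne0 .$$
The same expression vanishes for $\{x',y'\}$. Hence the cycle $[x]-[x']$ has non-zero image in $T_1$. As $\Phi$ varies, its images form a $\mathrm{GL}(W)$-submodule, so they exhaust $T_1$.

**The map to $T_2$ for $n=3$.** Let $\Phi$ be $\sigma\otimes\eta^{\otimes4}$ in multidegree $(2,1,1,1,1)$ and zero elsewhere, where $\sigma$ is an alternating bilinear form and $\eta$ a linear form. For an orthogonal basis $x,y,z$, the value of $\theta(x,y)$ at $(\gamma,\alpha;\alpha)$ is
$$\frac{\eta(x)\eta(y)\eta(z)\big(2\sigma(x,y)\eta(z)+\sigma(x,z)\eta(y)-\sigma(y,z)\eta(x)\big)}{\det(x,y,z)^2}. \tag{9}$$

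Fix such a basis. As there are at least three norms, we can scale $x$ and $y$ so that $x+z$, $y+z$ and $u=x+y+z$ are non-isotropic. Choose non-zero $x'\in\operatorname{span}(y,z)$ and $y'\in\operatorname{span}(x,z)$ orthogonal to $u$. Then $x,y,y',u,x'$ is a cycle of length five.

Take $\eta=\langle\,\cdot\,,u\rangle$, $\sigma(x,z)=1$ and $\sigma(x,y)=\sigma(y,z)=0$. Expression (9) is non-zero on the edge $(x,y)$. It vanishes on the other four edges, because $\eta(x')=\eta(y')=0$. So this cycle has non-zero image in $T_2$.

**Conclusion.** Write a five-dimensional $V$ as $V'\perp V''$, with dimensions $2$ and $3$. Since the pairing is perfect, we can choose $\Phi'$ so that the join of the two cycles above has non-zero image in $T_3$. Hence $H_2(\mathcal F(V);\mathbb L)\ne0$, and the same holds over $K$.

For $\dim V>5$, the reduced frame poset of a five-dimensional space occurs as an upper interval of $\widehat{\mathcal F}(V)$. That interval has dimension three and non-zero $H_2$, which gives the last assertion of (b). ∎
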